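\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{MR}{Malliavin--Rubel Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{propos}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Lv}{\mathcal L}
\newcommand{\vv}{\mathbf v}
\DeclareMathOperator{\Zero}{Zero}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tub}{tub}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Malliavin--Rubel theorem in several complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

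\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a divisor in $\CC^n$ and $g$ an entire function of exponential type. When does an entire function $f\not\equiv0$ of exponential type vanish on $Z$ and satisfy $|f|\le|g|$ on $\RR^n$? For $n=1$, Malliavin, Rubel and Khabibullin answered this in terms of logarithmic sums over the zeros. We give necessary and sufficient conditions in every dimension. For zeros separated from $\RR^n$ by a cone, the additive constant in the Malliavin--Rubel inequality must be replaced by increments of the support functions of a bounded sequence of convex sets. Solvability on every complexified real line through the origin is not enough, even when the one-dimensional condition holds uniformly. If an arbitrarily small exponential loss is allowed, these lines do decide the problem, for arbitrary divisors and arbitrary plurisubharmonic majorants of finite type. We deduce a geometric criterion for completeness of exponentials with exponents on any hypersurface, in every convex domain that carries no bounded nonconstant linear function.

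Bibliography: 12 titles.
\end{abstract}

\section{Introduction}

\subsection{Statement of the problems}
A plurisubharmonic (psh) function $M\not\equiv-\infty$ on $\CC^n$ has \emph{finite type} if $M(\zeta)\le C(1+|\zeta|)$. An entire function $f\not\equiv 0$ has \emph{exponential type} if $\ln|f|$ has finite type. We write $f(Z)=0$ when its zero divisor satisfies $\Zero_f\ge Z$.

Given a divisor $Z$ and a function $g$ of exponential type, the \emph{exact problem} asks for a function $f$ of exponential type with
\begin{equation}\label{exact}
f\not\equiv0,\qquad f(Z)=0,\qquad |f(x)|\le|g(x)|\quad\text{for all }x\in\RR^n .
\end{equation}
Given a psh majorant $M$ of finite type, the \emph{asymptotic problem} asks, for each $\varepsilon>0$, for a function $f$ of exponential type with
\begin{equation}\label{asym}
f\not\equiv0,\qquad f(Z)=0,\qquad \ln|f(x)|\le M^{\varepsilon}(x)+\varepsilon|x|\quad\text{for }x\in\RR^n,\ |x|\ge1.
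\end{equation}
Here $M^\varepsilon(x)$ is the average \eqref{aver} of $M$ over a ball of radius $\varepsilon|x|$. The main reason to study these problems is the \emph{completeness problem} for the system
\[
\Exp^Z=\bigl\{z^\alpha e^{\langle\zeta,z\rangle}:\ \zeta\in Z,\ |\alpha|<\operatorname{mult}_\zeta Z\bigr\}
\]
in the space $\Hol(G)$ of holomorphic functions on a convex domain $G$, with locally uniform convergence.

\subsection{Notation, definitions and conventions}
We write $\zeta=x+iy$ with $x,y\in\RR^n$, $\langle\zeta,z\rangle=\sum\zeta_jz_j$ and $\tub_b=\{\zeta:|y|\le b\}$. The unit sphere of $\RR^n$ is $S$, with normalized measure $\sigma$. For $K\subset\CC^n$ put
\[
h_K(\zeta)=\sup_{z\in K}\Re\langle\zeta,z\rangle,\qquad \wid_K(\xi)=h_K(\xi)+h_K(-\xi)\quad(\xi\in S).
\]
Fix a smooth radial probability density $\varrho$ supported in the unit ball of $\CC^n$, and set
\begin{equation}\label{aver}
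u^\varepsilon(x)=\int u(x+\varepsilon|x|z)\,\varrho(z)\,dV(z),\qquad x\in\RR^n\setminus0.
\end{equation}
For psh $u\not\equiv-\infty$ these functions are smooth and decrease to $u$ as $\varepsilon\downarrow0$. Constants $C$ and $O(\cdot)$ may depend on the data. Unless indicated, they do not depend on points, directions, radii or the indices $j,k,m\in\{0,1,\dots\}$.

The divisors $Z$ and $W$ are effective and omit the origin, which can be arranged by a real translation. A divisor has \emph{finite upper density} if its $(2n-2)$-volume in $|\zeta|\le r$, with multiplicities, is $O(r^{2n-1})$. By Jensen's formula this holds if a nonzero function of exponential type vanishes on it. A divisor is \emph{separated from} $\RR^n$ if $|y|\ge a(1+|x|)$ on it for some $a>0$.

For $\xi\in S$ let $Z_\xi=\{\lambda\in\CC:\Im\lambda>0,\ \lambda\xi\in Z\}$, with multiplicities. The \emph{logarithmic measure} of this slice is
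\[
\ell_Z(r,R;\xi)=\sum_{\lambda\in Z_\xi,\ r<|\lambda|\le R}\frac{\Im\lambda}{|\lambda|^2}.
\]
For psh $M$ with $M(0)=0$ we define $\ell_M$ in the same way from the Riesz measure of $\lambda\mapsto M(\lambda\xi)$. The \emph{logarithmic block density} $D_Z(\xi)$ is the infimum of the numbers $c$ for which $\ell_Z(r,R;\xi)-c\ln(R/r)$ is bounded above on $1\le r<R$.

For a separated divisor of finite upper density we also need a smoothed logarithmic measure:
\[
\Lambda_Z(R;\xi)=\sum_{\lambda\in Z_\xi}\Im\frac{R^2}{\lambda(\lambda^2-R^2)},\qquad
\Lambda_Z(r,R;\xi)=\Lambda_Z(R;\xi)-\Lambda_Z(r;\xi).
\]
The summand is $\Im\lambda/|\lambda|^2+O(|\lambda|/R^2)$ for $|\lambda|\le R$ and $O(R^2/|\lambda|^3)$ for $|\lambda|>R$. Each slice has $O(r)$ points in $|\lambda|\le r$ (see \S\,\ref{Scan}), so
\begin{equation}\label{Lell}
\Lambda_Z(r,R;\xi)=\ell_Z(r,R;\xi)+O(1).
\end{equation}

\subsection{Earlier results}
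We rotate the one-dimensional statements so that the majorant is given on $\RR$.

\begin{MR}[{\cite[Theorem 4.1]{MR}}]
Let $n=1$ and let $Z,W\subset i(0,+\infty)$ have finite upper density. The following are equivalent.
\begin{enumerate}[\rm I.]
\item Problem \eqref{exact} is solvable for every $g\not\equiv0$ of exponential type with $g(W)=0$.
\item $\ell_Z(r,R;1)\le\ell_W(r,R;1)+C$ for some $C$ and all $0<r<R$.
\end{enumerate}
\end{MR}

Khabibullin treated the asymptotic problem for arbitrary complex sequences $Z$ and obtained the block density criterion for completeness in a strip \cite{Kh89}; see also \cite{KKS}. He then solved \eqref{exact} when $Z$ and $\Zero_g$ are both separated from the line by angles \cite{Kh91}. In \cite{Kh22}, the starting point of this article, he removed the restriction on the majorant and replaced the line by a strip. These works rest on canonical products and balayage in the plane. For $n\ge2$ neither tool produces the required multipliers, since pieces of a hypersurface cannot be added or moved independently.

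The closest results in several variables are the analogues of the Beurling--Malliavin multiplier theorem \cite{BM} due to Cohen \cite{Co} and, for radial multipliers, to Vasilyev and Wei (see \cite{Wei}). They concern weights of one sign with convergent logarithmic integrals. The weights arising from \eqref{exact} change sign and are typically of size $|x|$, so the cancellation in divergent integrals has to be used without loss. From \cite{Co} we borrow the extension operator \eqref{Pdef}, the formula \eqref{PLevi} for its Levi form, their use on dyadic pieces, and the passage from psh to entire functions by H\"ormander's theorem, which Cohen credits to Bourgain. I know of no earlier criterion for \eqref{exact} or \eqref{asym} with $n\ge2$.

\subsection{Special versions of the main results}

\begin{theorem}\label{T1}
Let $g$ have exponential type, and let $Z$ and $W=\Zero_g$ be separated from $\RR^n$. The following are equivalent.
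\begin{enumerate}[\rm I.]
\item Problem \eqref{exact} is solvable.
\item $Z$ has finite upper density, and there is a bounded sequence of nonempty compact convex sets $K_j\subset\RR^n$ such that
\begin{equation}\label{crit}
\Lambda_Z(2^k,2^m;\xi)\le\Lambda_W(2^k,2^m;\xi)+h_{K_m}(\xi)-h_{K_k}(\xi)\qquad(0\le k<m,\ \xi\in S).
\end{equation}
\end{enumerate}
\end{theorem}

By \eqref{Lell}, condition \eqref{crit} implies the Malliavin--Rubel inequality on all slices:
\begin{equation}\label{slice}
\ell_Z(r,R;\xi)\le\ell_W(r,R;\xi)+C\qquad(1\le r<R,\ \xi\in S).
\end{equation}
For $n=1$ the converse holds: take $h_{K_m}(\pm1)=\max_{k\le m}(\Lambda_Z-\Lambda_W)(2^k,2^m;\pm1)$. In higher dimensions it fails.

\begin{theorem}\label{T2}
For every $n\ge2$ there are $g$, $Z$ and $W=\Zero_g$ as in Theorem \ref{T1} such that $Z$ has finite upper density and \eqref{slice} holds, but \eqref{exact} has no solution.
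\end{theorem}

\begin{theorem}\label{T3}
Let $Z$ be any divisor and $\omega\subset\RR^n$ a bounded convex domain. The system $\Exp^Z$ is complete in $\Hol(\omega+i\RR^n)$ if and only if $Z$ has infinite upper density or
\[
\operatorname*{ess\,sup}_{\xi\in S}\frac{2\pi D_Z(\xi)}{\wid_\omega(\xi)}\ge1 .
\]
\end{theorem}

These statements go beyond the earlier ones in three ways. First, Theorem \ref{T1} extends the criterion of \cite{Kh91} to every dimension with no loss in the majorant. Second, Theorem \ref{T2} shows that there is a new obstruction, which is invisible on any single slice. Third, Theorem \ref{T3} places no restriction on the position or regularity of $Z$, and it shows that only the widths of $\omega$ matter. For instance, the tubes over a disc and over a Reuleaux triangle of the same width have the same complete systems $\Exp^Z$.

\section{Main results}

\subsection{Statement of the Main Theorem}
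Here $g$ is arbitrary apart from vanishing on $W$. We determine when its zeros $W$ can be exchanged for $Z$ without increasing its modulus.

\begin{maintheorem}
Let $Z$ and $W$ be divisors of finite upper density separated from $\RR^n$, and let $b_0=\inf\{|y|:x+iy\in W\}$. The following three statements are equivalent.
\begin{enumerate}[\rm I.]
\item For every $g\not\equiv0$ of exponential type with $g(W)=0$ and every $b\in[0,b_0)$ there is $f\not\equiv0$ of exponential type such that $|f|\le|g|$ on $\tub_b$ and
\begin{equation}\label{swap}
\Zero_f\ge(\Zero_g-W)+Z.
\end{equation}
\item Condition \eqref{crit} holds for some bounded sequence of nonempty compact convex sets $K_j\subset\RR^n$.
\item There exist $f,g\not\equiv0$ of exponential type with $g(W)=0$, \eqref{swap}, and $|f|\le|g|$ on $\RR^n$.
\end{enumerate}
\end{maintheorem}

Theorem \ref{T1} is the case $W=\Zero_g$.

\subsection{Arbitrary divisors and arbitrary majorants}

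\begin{theorem}\label{T4}
Let $Z$ be any divisor and $M$ any psh function of finite type with $M(0)=0$. The following are equivalent.
\begin{enumerate}[\rm I.]
\item Problem \eqref{asym} is solvable for every $\varepsilon>0$.
\item $Z$ has finite upper density, and for every $\varepsilon>0$ there is $C_\varepsilon$ with
\[
\int_S\bigl(\ell_Z(r,R;\xi)-\ell_M(r,R;\xi)\bigr)^+d\sigma(\xi)\le\varepsilon\ln\frac Rr+C_\varepsilon\qquad(1\le r<R).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T5}
Let $Z$ be any divisor and $G\subset\CC^n$ a convex domain with $G-G\supset i\RR^n$. The following are equivalent.
\begin{enumerate}[\rm I.]
\item $\Exp^Z$ is not complete in $\Hol(G)$.
\item $Z$ has finite upper density, and $2\pi D_Z\le\wid_K$ almost everywhere on $S$ for some compact convex set $K\subset G$.
\end{enumerate}
\end{theorem}

Theorem \ref{T3} follows at once. Indeed, if $0\in\omega$, it suffices to consider the sets $K=t\overline\omega$ with $0<t<1$.

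\begin{remark}
Up to a linear change of variables, Theorem \ref{T5} covers every convex domain on which no nonzero complex linear function is bounded. For such a domain the real subspace $L=\{\zeta:h_{G-G}(\zeta)<\infty\}$ satisfies $L\cap iL=\{0\}$. We may therefore assume $L\subset\RR^n$, and then $G-G\supset i\RR^n$. For $n=1$ these are all the unbounded convex domains.
\end{remark}

\begin{remark}
Everything rests on Proposition \ref{key}, a criterion for a weight of arbitrary sign to have a psh minorant. It is stated in \S\,\ref{Sext} and proved in \S\S\,\ref{Ssuf}--\ref{Snec}. The Main Theorem is proved in \S\,\ref{Smain} in the order I$\Rightarrow$III$\Rightarrow$II$\Rightarrow$I, and Theorems \ref{T4} and \ref{T5} in \S\,\ref{Sarb}.
\end{remark}

\section{Canonical functions and Carleman's formula}\label{Scan}

We do not assume a Lindel\"of condition on the divisors, so we allow a linear term that changes with the scale. A \emph{drift} is a sequence $H=(H_j)_{j\ge0}$ of $\RR$-linear functions $\CC^n\to\RR$ with $\sup_j\|H_{j+1}-H_j\|<\infty$. Let $\PSH(H)$ consist of the psh functions $v\not\equiv-\infty$ with
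\[
v(\zeta)\le H_j(\zeta)+C2^j\qquad(|\zeta|\le2^j,\ j\ge0).
\]
Thus $\PSH(0)$ is the class of psh functions of finite type. The bound persists on $|\zeta|\le c2^j$ for each fixed $c$. The submean inequality at a point where $v$ is finite then shows that the mean of $|v-H_j|$ over this ball is $O(2^j)$. Consequently, for $v\in\PSH(H)$, $v'\in\PSH(H')$ and psh $u$,
\begin{equation}\label{alg}
u=v\pm v'\ \text{almost everywhere}\quad\Longrightarrow\quad u\in\PSH(H\pm H').
\end{equation}

\begin{lemma}\label{Lcan}
If $Z$ has finite upper density, there are a drift $H^Z$ and an entire function $F_Z$ with divisor $Z$ such that $F_Z(0)=1$ and $v_Z:=\ln|F_Z|\in\PSH(H^Z)$. If $Z$ is separated from $\RR^n$, then all derivatives in $x$ and $y$ satisfy
\begin{equation}\label{vsym}
|\partial^\alpha(v_Z-H^Z_j)(\zeta)|\le C_\alpha2^{j(1-|\alpha|)}\qquad(2^j\le|x|\le2^{j+1},\ |y|\le c2^j)
\end{equation}
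for some $c>0$.
\end{lemma}

\begin{proof}
Let $\mathcal N(a,\zeta)=-|a-\zeta|^{2-2n}$, or $\ln|a-\zeta|$ if $n=1$. Let $\mathcal N_1(a,\zeta)$ be the linear term of its Taylor series at $\zeta=0$. By Lelong's theorem on canonical potentials \cite[Ch.~3]{LG}, or the Weierstrass product if $n=1$, the potential
\[
c_n\int_Z\bigl(\mathcal N(a,\zeta)-\mathcal N(a,0)-\mathcal N_1(a,\zeta)\bigr)\,dV_{2n-2}(a),
\]
with a suitable $c_n>0$, equals $\ln|F_Z(\zeta)|$ for an entire function with divisor $Z$. Let $H_j^Z$ be the contribution of $-\mathcal N_1$ from $|a|\le2^{j+1}$. This is a drift because $|\mathcal N_1|\le C|\zeta||a|^{1-2n}$.

Let $|\zeta|\le2^j$. For $|a|\le2^{j+1}$ the remaining integrand is at most $|a|^{2-2n}$, or $\ln(1+2^j/|a|)$ if $n=1$. For $|a|>2^{j+1}$ it is at most $C4^j|a|^{-2n}$. Both bounds integrate to $O(2^j)$. Finally, \eqref{vsym} follows from interior estimates for harmonic functions and the bound on the mean of $|v_Z-H_j^Z|$.
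\end{proof}

For $v\in\PSH(H)$ with $v(0)=0$ and $k<m$, define the psh function
\[
J_v^{k,m}(\zeta)=\frac1{2\pi}\int_{2^k}^{2^m}\frac{v(t\zeta)+v(-t\zeta)}{t^2}\,dt+\frac12(H_m-H_k)(i\zeta).
\]
It vanishes at $0$. It is at most $C(m-k)(1+|\zeta|)$, since the linear terms cancel in $v(\zeta)+v(-\zeta)$.

\begin{lemma}\label{LCar}
For such $v$ we have $\ell_v(r,2r;\xi)=O(1)$ for $r\ge1/2$, and
\[
J_v^{k,m}(s\xi)=s\,\ell_v(2^k,2^m;\xi)+O(1)\qquad(\xi\in S,\ 1/2\le s\le2).
\]
\end{lemma}

\begin{proof}
Let $2^{j-1}\le\rho\le2^{j+1}$. The subharmonic function $(v-H_j)(\lambda\xi)$ vanishes at $0$ and is at most $C\rho$ for $|\lambda|\le4\rho$. By the Poisson--Jensen formula, its Riesz measure $\Delta_\xi$ has mass $O(\rho)$ in $|\lambda|\le2\rho$, and its mean modulus is $O(\rho)$ both on $|\lambda|=\rho$ and on $[-\rho,\rho]$. This proves the first claim. Put $\kappa(t)=\bigl(\max(t,r)^{-2}-R^{-2}\bigr)^+$. Carleman's formula reads
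\[
\int_{\Im\lambda>0}\kappa(|\lambda|)\Im\lambda\,d\Delta_\xi
=\frac1{2\pi}\int_{-R}^R\kappa(|t|)v(t\xi)\,dt
+\biggl[\frac1{\pi\rho}\int_0^\pi v(\rho e^{i\theta}\xi)\sin\theta\,d\theta\biggr]_{\rho=r}^{\rho=R}.
\]
Take $r=s2^k$ and $R=s2^m$. The bracket is $\frac12(H_m-H_k)(i\xi)+O(1)$, so the right side is $J_v^{k,m}(s\xi)/s+O(1)$. The left side is $\ell_v(2^k,2^m;\xi)+O(1)$.
\end{proof}

\section{Weights and their extension along real lines}\label{Sext}

\subsection{A criterion for weights}
A \emph{weight with drift $H$} is a real function $\phi\in C^\infty(\RR^n)$ such that
\[
|\partial^\alpha(\phi-H_j)(x)|\le C_\alpha2^{j(1-|\alpha|)}\qquad(2^j\le|x|\le2^{j+1})
\]
for all $\alpha$ and $j$. Then $|\nabla\phi(x)|\le C\ln(2+|x|)$, and $|\phi-H_j|\le C2^j$ on $|x|\le2^{j+1}$. Fix a smooth radial $\chi\colon\RR^n\to[0,1]$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Put $\chi_j(x)=\chi(2^{-j}x)$ and
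\[
\Psi_j^0(y)=\frac1\pi\int_\RR\bigl((\chi_{j+1}-\chi_j)\phi\bigr)(ty)\frac{dt}{t^2},\qquad
\Psi_j(y)=\Psi_j^0(y)+(H_{j+1}-H_j)(iy).
\]
These functions are homogeneous, by which we always mean positively homogeneous of degree one. They are bounded in $C^2(S)$.

\begin{propos}\label{key}
For a weight $\phi$ with drift $H$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item There is $w\in\PSH(H)$ with $w\le\phi$ on $\RR^n$.
\item There is a bounded sequence of nonempty compact convex sets $K_j\subset\RR^n$ with $h_{K_j}\le h_{K_{j+1}}+\Psi_j$ on $\RR^n$ for all $j$.
\item There is an entire function $E$ with $\ln|E|\in\PSH(H)$ such that, for all $b,N\ge0$,
\[
\ln|E(\zeta)|\le\phi(x)-N\ln(2+|x|)+C_{b,N}\quad\text{on }\tub_b.
\]
\end{enumerate}
\end{propos}

\begin{remark}\label{Rsupp}
If homogeneous functions $e_j$ are bounded in $C^2(S)$, then for large $C$ the functions $\pm e_j(y)+C|y|$ are convex. They are therefore support functions of a bounded family of sets.
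\end{remark}

\subsection{The extension}
Every point of $\Omega=\CC^n\setminus\RR^n$ is uniquely of the form
\[
\zeta=p+\lambda\xi,\qquad \xi=y/|y|,\quad p\in\RR^n,\quad p\perp\xi,\quad \Im\lambda=|y|.
\]
The half-planes on which $p$ and $\xi$ are fixed are called \emph{leaves}. At real points we put $p=x$. We write the Levi form as $\Lv u(\vv)=4\sum u_{\zeta_j\bar\zeta_k}\vv_j\bar\vv_k$. If $\vv=\alpha\xi+\beta$ with $\alpha\in\CC$ and $\langle\beta,\xi\rangle=0$, then $\Lv|y|(\vv)=|\beta|^2/|y|$.

A \emph{bump of scale $j$} is a smooth function $\psi$ supported in $|x|\le2^{j+2}$ with $|\partial^\alpha\psi|\le C_\alpha2^{j(1-|\alpha|)}$. Its Poisson extension along the leaves \cite{Co} is
\begin{equation}\label{Pdef}
P\psi(\zeta)=\frac1\pi\int_\RR\frac{\psi(x+ty)}{1+t^2}\,dt
=\psi(x)+\frac{|y|}\pi\int_0^\infty\frac{\psi(x+t\xi)+\psi(x-t\xi)-2\psi(x)}{t^2+|y|^2}\,dt .
\end{equation}
It is continuous on $\CC^n$, smooth on $\Omega$, harmonic on the leaves, and zero where $|p|\ge2^{j+2}$. The last numerator is $O(\min(2^{-j}t^2,2^j))$. This and the form of the Poisson kernel give
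\begin{equation}\label{Pest}
|P\psi|\le C2^j,\qquad |P\psi(\zeta)-\psi(x)|\le C|y|,\qquad |P\psi|\le\frac{C4^j|y|}{|\lambda|^2}\quad\text{if }|\lambda|\ge2^{j+3}.
\end{equation}
The Levi form of $\psi(x+ty)$ is $(1+t^2)\psi''(x+ty)(\vv,\bar\vv)$, and derivatives along $\xi$ integrate to zero over the line. Hence on $\Omega$
\begin{equation}\label{PLevi}
\Lv P\psi(\vv)=\frac1{\pi|y|}\int_\RR\psi''(p+t\xi)(\beta,\bar\beta)\,dt,\qquad |\Lv P\psi|\le C\Lv|y|.
\end{equation}

Put $\phi_j=\chi_jH_j+(1-\chi_j)\phi$ and $\psi_j=\phi_j-\phi_{j+1}$. Then $\psi_j$ is a bump of scale $j$, and it is linear on $|x|\le2^j$. Choose $A>0$ with $|\phi-\phi_k|\le A2^k\chi_{k+1}$ for all $k$, and let
\[
\Pi_k=P(A2^k\chi_{k+1})\ge0 .
\]
This is the extension of a bump of scale $k$.

\begin{lemma}\label{LPhi}
There are functions $\Phi_k$, continuous on $\CC^n$, smooth on $\Omega$ and harmonic on the leaves, such that
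\begin{gather}
\Phi_k-\Phi_{k+1}=P\psi_k-\Psi_k(y),\label{F1}\\
|\Phi_k(\zeta)-\phi_k(x)-H_k(iy)|\le C|y|\bigl(1+\ln^+(2^{-k}|\zeta|)\bigr),\label{F2}\\
|\Lv\Phi_k|\le C\bigl(1+\ln^+(2^{-k}|p|)\bigr)\Lv|y|\quad\text{on }\Omega.\label{F3}
\end{gather}
\end{lemma}

\begin{proof}
The function $\psi_j-(\chi_{j+1}-\chi_j)\phi$ is odd, so
\begin{equation}\label{Psi0}
\Psi_j^0(y)=\frac1\pi\int_0^\infty\frac{\psi_j(ty)+\psi_j(-ty)}{t^2}\,dt.
\end{equation}
Write $P\psi_j(\zeta)-\psi_j(x)-\Psi_j^0(y)=|y|\vartheta_j$. By \eqref{Pest}, $|\vartheta_j|\le C$. If $|\zeta|\le2^{j-1}$, the last numerator in \eqref{Pdef} vanishes for $t\le2^{j-1}$. There $\vartheta_j$ is a smooth function of $(2^{-j}x,2^{-j}|y|,\xi)$, with derivatives bounded uniformly in $j$. By \eqref{Psi0} it vanishes when $x=0$ and $|y|=0$. Thus $|\vartheta_j|\le C\min(1,2^{-j}|\zeta|)$, and the series
\begin{equation}\label{Phidef}
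\Phi_k(\zeta)=\phi_k(x)+H_k(iy)+|y|\sum_{j\ge k}\vartheta_j
\end{equation}
converges locally uniformly, on $\Omega$ with all derivatives. This gives \eqref{F1} and \eqref{F2}.

The partial sum over $j<m$ equals $\phi_m(x)+H_k(iy)+\sum_{k\le j<m}(P\psi_j-\Psi_j^0(y))$, and $\phi_m$ is linear on $|x|\le2^m$. Hence $\Phi_k$ is harmonic on the leaves. By \eqref{Psi0}, the Levi form of $\Psi_j^0(y)$ is the integral in \eqref{PLevi} with $p=0$. The bounds on the second and third derivatives of $\psi_j$ therefore give
\[
|\Lv(P\psi_j-\Psi^0_j(y))|\le C\min(1,2^{-j}|p|)\,\Lv|y| .
\]
Summation yields \eqref{F3}.
\end{proof}

\section{Proofs of the implications (b)$\Rightarrow$(a)$\Leftrightarrow$(c) of Proposition \ref{key}}\label{Ssuf}

\begin{proof}[Proof of {\rm(b)$\Rightarrow$(a)}]
With a large constant $B$ put
\[
w_k=\Phi_k-\Pi_k+h_{K_k}(y)+B|y|,\qquad w=\sup_kw_k .
\]
On $\RR^n$ we have $w_k=\phi_k-A2^k\chi_{k+1}\le\phi$. By (b) and \eqref{F1},
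\begin{equation}\label{wk}
w_k-w_{k+1}\le P\psi_k+\Pi_{k+1}-\Pi_k.
\end{equation}
Let $|\zeta|\le2^m$. For $k\ge m$, estimates \eqref{Pest} and \eqref{F2} give
\[
w_k\le H_k+C|y|-A2^k\le H_m+C(k-m+1)2^m-A2^k.
\]
For $k<m$, summing \eqref{wk} gives $w_k\le w_m+C2^m$. Thus $w\le H_m+C2^m$ on this ball. Moreover $w$ is locally the maximum of finitely many $w_k$, so it is continuous.

Fix $\zeta_0$, and let $k$ be the largest index with $w_k(\zeta_0)=w(\zeta_0)$. The right side of \eqref{wk} vanishes where $|p|\ge2^{k+3}$. Hence $|p|<2^{k+3}$ at $\zeta_0$. It suffices to check the submean inequality for $w_k$ on small circles centred at $\zeta_0$ in each complex line.

If $\zeta_0\in\Omega$, then $w_k$ is psh near $\zeta_0$ by \eqref{PLevi}, \eqref{F3} and the convexity of $h_{K_k}$, provided $B$ exceeds a constant independent of $k$. If $\zeta_0$ is real, then for such $B$ we have $w_k(\zeta)\ge w_k(x)+H_k(iy)+|y|$ near $\zeta_0$, by \eqref{Pest} and \eqref{F2}. Since $w_k$ is smooth on $\RR^n$, its mean over a circle of radius $\rho$ is at least $w_k(\zeta_0)+c\rho-O(\rho^2)$ with $c>0$. So $w$ is psh.
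\end{proof}

\begin{proof}[Proof of {\rm(a)$\Leftrightarrow$(c)}]
Clearly (c) implies (a). Given $w$ as in (a), put
\begin{equation}\label{uk}
u_j=w-\Phi_j-\Pi_j .
\end{equation}
This function is upper semicontinuous and subharmonic on the leaves. It satisfies $u_j\le w-\phi\le0$ on $\RR^n$, and $u_j\le C2^j$ for $|\zeta|\le2^{j+8}$. In the half-disc $|\lambda|<2^{j+7}$ of a leaf, the harmonic measure of the arc is at most $C2^{-j}\Im\lambda$ when $|\lambda|\le2^{j+6}$. Therefore
\begin{equation}\label{uup}
u_j(\zeta)\le C|y|\qquad(|\zeta|\le2^{j+6}).
\end{equation}
Taking the least admissible $j$ and using \eqref{Pest} and \eqref{F2}, we get $w\le\phi(x)+C_b\ln(2+|x|)$ on every $\tub_b$.

By H\"ormander's theorem \cite[\S\,4.4]{Ho} there is an entire $E_0\not\equiv0$ with
\[
\int|E_0|^2e^{-2w}(1+|\zeta|^2)^{-3n}\,dV<\infty .
\]
Hence $\ln|E_0(\zeta)|\le\sup_{|z|\le1}w(\zeta+z)+C\ln(2+|\zeta|)$. Let $E_1$ be the Fourier--Laplace transform of a function in $C_c^\infty(\RR^n)$, with $E_1(0)=1$. It has exponential type and decays faster than any power on each $\tub_b$. So $E=E_0E_1$ satisfies (c).
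\end{proof}

\section{Proof of the implication (a)$\Rightarrow$(b) of Proposition \ref{key}}\label{Snec}

Carleman's formula gives bounded functions of $\xi$ satisfying the inequalities in (b), but it does not make them convex. We obtain convex ones by a minimax of $u_k/|y|$ that also uses the leaves missing the origin.

\subsection{Two auxiliary functions}
In this section $r=|y|$, $\mu=|\lambda|^2$ and $\nu=|p|^2$. On $\Gamma=\{\zeta\in\Omega:\nu\le\mu\}$ define
\[
\tau=\frac1\mu+\frac\nu{\mu^2},\qquad \delta=\frac\nu{\mu+\nu}.
\]

\begin{lemma}\label{LLevi}
On $\Gamma$ we have $\Lv(|y|\tau)\ge-C_0\tau\,\Lv|y|$ and $\Lv(|y|\delta)\le C_0\Lv|y|$, where $C_0$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $\gamma(\mu,\nu)$ be $\tau$ or $\delta$. Its derivatives of order $l$ are $O(\mu^{d-l})$ on $\Gamma$, with $d=-1$ or $d=0$ respectively. For $\vv=\alpha\xi+\beta$,
\[
\Lv(r\gamma)(\vv)=4r(\mu\gamma_{\mu\mu}+2\gamma_\mu)|\alpha|^2+8\Re\bigl(\bar\alpha\,\partial_{\bar\lambda}\partial_\beta(r\gamma)\bigr)+\Lv(r\gamma)(\beta),
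\]
where $\partial_\beta=\sum\beta_j\,\partial/\partial\zeta_j$. Put $a=\Re\lambda=\langle x,y\rangle/r$. Along the leaf,
\[
\partial_\beta r=0,\qquad \partial_\beta\mu=-\frac{ia}r\langle p,\beta\rangle,\qquad \partial_\beta\nu=\frac{i\bar\lambda}r\langle p,\beta\rangle .
\]
Consequently
\[
\partial_{\bar\lambda}\partial_\beta(r\gamma)=i\langle p,\beta\rangle\bigl(\gamma_\nu+\mu\gamma_{\mu\nu}-\tfrac12\gamma_\mu-a\lambda\gamma_{\mu\mu}\bigr).
\]
The first and second derivatives of $\mu$ and $\nu$ in $(x,y)$ are $O(\mu/r)$ and $O(\mu/r^2)$. Thus $\Lv(r\gamma)(\beta)=O(\mu^d|\beta|^2/r)$.

For $\gamma=\tau$ these formulas give
\[
\Lv(r\tau)(\vv)\ge\frac{8r\nu}{\mu^3}|\alpha|^2-\frac{C\sqrt\nu}{\mu^2}|\alpha||\beta|-\frac{C|\beta|^2}{r\mu}\ge-\frac{C_0|\beta|^2}{r\mu}.
\]
For $\gamma=\delta$ we have $\mu\gamma_{\mu\mu}+2\gamma_\mu=-2\nu^2/(\mu+\nu)^3$ and $\gamma_\nu+\mu\gamma_{\mu\nu}=2\mu\nu/(\mu+\nu)^3$. Also $\gamma_\mu$ and $\mu\gamma_{\mu\mu}$ are $O(\nu/\mu^2)$. Hence
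\[
\Lv(r\delta)(\vv)\le-\frac{r\nu^2}{\mu^3}|\alpha|^2+\frac{C\nu}{\mu^{3/2}}|\alpha||\beta|+\frac{C|\beta|^2}r\le\frac{C_0|\beta|^2}r.\qedhere
\]
\end{proof}

\subsection{Construction of the convex sets}
Let $w$ satisfy (a). Since $\RR^n$ is not pluripolar, $w(x_0)>-\infty$ at some real point. Replacing $w$ by $w(\cdot+x_0)+\ln|E_1|-C$, we may assume that $w(0)>-\infty$ and that $w\le\phi-1$ on $\RR^n$. The functions \eqref{uk} then satisfy $u_k\le-1$ on $\RR^n$. By \eqref{F1} and \eqref{Pest},
\begin{equation}\label{ustep}
u_k=u_{k+1}+\Psi_k(y)+O\bigl(4^k|y|/|\lambda|^2\bigr)\qquad(|\lambda|\ge2^{k+4}).
\end{equation}
By the maximum principle in half-discs, the quantity
\[
\mathcal M_k(\rho;p,\xi)=\sup\bigl\{u_k(p+\lambda\xi)/\Im\lambda:\ |\lambda|=\rho,\ \Im\lambda>0\bigr\}
\]
is nondecreasing in $\rho$. Since $w(0)>-\infty$, the mean of $|w-H_k|$ over the circle $\{2^ke^{i\theta}\xi\}$ is $O(2^k)$. So is the mean of $|u_k|$. Hence
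\begin{equation}\label{ulow}
\mathcal M_k(\rho;0,\xi)\ge-C\qquad(\rho\ge2^k,\ \xi\in S).
\end{equation}

\emph{Step 1: the maximum.} Fix $t_0\le2^{-8}$ with $0<C_0t_0\le1/2$. For $0<t<t_0$ and $\xi\in S$ put
\begin{equation}\label{Ydef}
Y_k(t,\xi)=\sup\Bigl\{\frac{u_k(\zeta)}{|y|}-B\delta(\zeta):\ \zeta\in\Gamma,\ \frac y{|y|}=\xi,\ 4^k\tau(\zeta)=t\Bigr\},
\end{equation}
where $B$ is a new constant, chosen as follows. Let $\rho=2^k/\sqrt t$, and take $j\ge k$ with $2^{j+4}\le\rho<2^{j+5}$. On the set in \eqref{Ydef} we have $\rho\le|\lambda|\le|\zeta|\le2\rho$. Put $c=\sum_{k\le i<j}\Psi_i(\xi)$. By \eqref{ustep}, $u_k/|y|=u_j/|y|+c+O(1)$ on this set. Now \eqref{uup} and \eqref{ulow} give a constant $C_1$ such that $u_k/|y|\le c+C_1$ on the whole set, while its supremum over the part $p=0$ is at least $c-C_1$. Take $B=4C_1+1$.

The parameters $(p,\lambda)$ in \eqref{Ydef} range over a compact set once we allow $\Im\lambda=0$. There we give $u_k/|y|$ the value $-\infty$, which keeps it upper semicontinuous because $u_k\le-1$ on $\RR^n$. Thus the supremum is attained, and $Y_k$ is upper semicontinuous. By the choice of $B$, a maximizer has $\delta<1/2$, so it lies in the interior of $\Gamma$. Also, by \eqref{ulow} and $|c|\le C(j-k)$,
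\begin{equation}\label{Ybd}
-C\le Y_k(t,\xi)\le C\ln(1/t).
\end{equation}

\emph{Step 2: joint convexity.} On the cone $\mathcal C=\{(s,y)\in\RR\times\RR^n:|y|<s<(1+t_0)|y|\}$ define
\[
\mathcal Y(s,y)=|y|\,Y_k\bigl(s/|y|-1,\ y/|y|\bigr).
\]
We claim that $\mathcal Y+C_2|y|$ is locally convex, with $C_2$ independent of $k$.

A finite upper semicontinuous function is locally convex if every $C^2$ function touching it from above has nonnegative Hessian at the point of contact (cf.\ \cite{ALL}). Indeed, if convexity fails on a segment, subtract a suitable quadratic polynomial that is slightly concave along the segment and very convex across it; the difference has an interior maximum in a thin cylinder. We apply this test on the hyperplane $s=1$ and extend by homogeneity. So let $T$ be a homogeneous $C^2$ function touching $\mathcal Y$ from above along a ray. We must show that $T+C_2|y|$ has nonnegative Hessian there.

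Put $\Sigma=|y|(1+4^k\tau)$. Let $\zeta_0=p+\lambda_0\xi$ be a maximizer in \eqref{Ydef} corresponding to the ray, and let $X_0=(\Sigma(\zeta_0),\Im\zeta_0)$. Near $\zeta_0$,
\[
w\le\Phi_k+\Pi_k+B|y|\delta+T(\Sigma,y),
\]
with equality at $\zeta_0$. Since $w$ is psh, the right side has nonnegative Levi form at $\zeta_0$. By \eqref{PLevi}, \eqref{F3} and Lemma \ref{LLevi}, for every $\vv$,
\begin{equation}\label{visc}
0\le C\bigl(1+\ln^+(2^{-k}|p|)\bigr)\Lv|y|(\vv)+T_s\,\Lv\Sigma(\vv)+T''(X,\bar X),\qquad X=(2\partial_\vv\Sigma,-i\vv).
\end{equation}

The term with $T_s$ absorbs the logarithm. To see this, note that $\tau$ and $\delta$ are constant on each half-circle $|\lambda|=\rho$ of the leaf through $\zeta_0$. So
\[
T(1+4^k\tau,\xi)\ge\mathcal M_k(\rho;p,\xi)-B\delta
\]
for $\rho$ near $|\lambda_0|$, with equality at $\rho=|\lambda_0|$. As $\mathcal M_k$ is nondecreasing, $4^kT_s\tau_\mu+B\delta_\mu\ge0$. On $\Gamma$ we have $-3/\mu^2\le\tau_\mu<0$ and $\delta_\mu\le-\nu/(4\mu^2)$. Therefore
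\[
T_s\le-\tfrac1{12}B\,4^{-k}|p|^2 .
\]
By Lemma \ref{LLevi}, $\Lv\Sigma\ge(1-C_0t_0)\Lv|y|\ge\frac12\Lv|y|$. The function $C(1+\ln^+a)-Ba^2/24$ is bounded above for $a\ge0$, so \eqref{visc} gives
\begin{equation}\label{hess}
T''(X,\bar X)+C_2\,\Lv|y|(\vv)\ge0 .
\end{equation}

The left side is the Hessian of $T+C_2|y|$ evaluated at $(X,\bar X)$. By homogeneity this Hessian annihilates $X_0$. The vectors $X$ form a complex hyperplane in $\CC^{n+1}$, and this hyperplane does not contain $X_0$. Indeed, $X=X_0$ would force $\vv=ir\xi$, and then
\[
2\partial_\vv\Sigma=\Sigma+2i\,4^kr^2\bar\lambda_0\tau_\mu\ne\Sigma .
\]
Hence \eqref{hess} shows that the whole Hessian is nonnegative. This proves the claim.

\emph{Step 3: the minimum.} For a large constant $N$ define the homogeneous function
\[
q_k(y)=|y|\inf_{0<t<t_0}\bigl(Y_k(t,y/|y|)+Nt\bigr).
\]
Compare with $t=1/N$ and use \eqref{Ybd}. If $N$ is large, the $q_k$ are uniformly bounded on $S$, and the infimum may be restricted to $t\le t_0/2$. We have
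\[
q_k(y)+(C_2+N)|y|=\inf_s\bigl(\mathcal Y(s,y)+C_2|y|+Ns\bigr).
\]
Suppose $y_1,y_2$ lie in a sufficiently narrow convex cone and $|y_i|<s_i\le(1+t_0/2)|y_i|$. Then the segment joining $(s_1,y_1)$ to $(s_2,y_2)$ stays in $\mathcal C$. By Step 2 the last infimum is thus locally convex on $\RR^n\setminus0$. Choose $C_3\ge C_2+N$ so that all the functions $q_k+C_3|y|$ are nonnegative. They are then convex also along lines through $0$. So $q_k+C_3|y|=h_{K_k}$ for a bounded sequence of compact convex sets $K_k$.

Finally, for $t<t_0/4$ the suprema defining $Y_k(t,\xi)$ and $Y_{k+1}(4t,\xi)$ are over the same set. By \eqref{ustep},
\[
Y_k(t,\xi)\le Y_{k+1}(4t,\xi)+\Psi_k(\xi)+Ct.
\]
We may assume $3N\ge C$. Adding $Nt$ and taking infima gives $q_k\le q_{k+1}+\Psi_k$. This is (b), and Proposition \ref{key} is proved.\qed

\section{Proofs of the Main Theorem and of Theorem \ref{T2}}\label{Smain}

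\subsection{From the weight to the zeros}
Let $Z$ and $W$ be as in the Main Theorem. Put $V=v_W-v_Z$ and $H=H^W-H^Z$. By Lemma \ref{Lcan}, $\phi=V|_{\RR^n}$ is a weight with drift $H$.

\begin{lemma}\label{Lid}
The functions $\sum_{0\le j<k}\Psi_j(\xi)-2(\Lambda_W-\Lambda_Z)(2^k;\xi)$ are bounded in $C^2(S)$.
\end{lemma}

\begin{proof}
Let $\psi_{-1}=\phi-\phi_0$ and $U=V-\Phi_0-P\psi_{-1}$. Then $U=0$ on $\RR^n$. For $\Im\lambda\ge0$ consider
\[
U(\lambda\xi)-\Bigl(\sum_{a\in W_\xi}-\sum_{a\in Z_\xi}\Bigr)\biggl(\ln\Bigl|\frac{\lambda-a}{\lambda-\bar a}\Bigr|+2\Im\lambda\,\frac{\Im a}{|a|^2}\biggr).
\]
The sums are logarithms of moduli of quotients of canonical products of genus one. So this function is harmonic and vanishes on $\RR$, and its mean modulus on $|\lambda|=R$ is $O(R\ln R)$. By reflection it is a multiple of $\Im\lambda$.

Let $U'(t)$ be the derivative of $U(\lambda\xi)$ with respect to $\Im\lambda$ at $\lambda=t\in\RR$, taken from above. The same derivative of $\ln|(\lambda-a)/(\lambda-\bar a)|$ is $2\Im\frac1{a-t}$. Since
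\[
\frac12\Bigl(\frac1{a-R}+\frac1{a+R}\Bigr)-\frac1a=\frac{R^2}{a(a^2-R^2)},
\]
we obtain
\[
\tfrac12\bigl(U'(R)+U'(-R)\bigr)-U'(0)=2(\Lambda_W-\Lambda_Z)(R;\xi).
\]
Here $U'(0)$ is a fixed smooth function of $\xi$. To estimate $U'(\pm2^k)$, use \eqref{F1} and \eqref{Phidef} to write
\[
U-\sum_{0\le j<k}\Psi_j(y)=\bigl(V-\phi_k(x)-H_k(iy)\bigr)-|y|\sum_{j\ge k}\vartheta_j-\sum_{-1\le j<k}P\psi_j .
\]
By \eqref{vsym}, the first term contributes a function bounded in $C^2(S)$. By \eqref{Pdef}, the normal derivative of $P\psi_j$ at $t\xi$ is
\[
\frac1\pi\int_0^\infty\frac{\psi_j((t+s)\xi)+\psi_j((t-s)\xi)-2\psi_j(t\xi)}{s^2}\,ds.
\]
The derivatives of $\psi_j(s\xi)$ in $\xi$ are again bumps of scale $j$ in the variable $s$. So for $t=\pm2^k$ and $j\le k$ this integral is $O(4^{j-k})$ in $C^2(S)$. In particular $\vartheta_k$ contributes $O(1)$. For $j>k$, the proof of Lemma \ref{LPhi} shows that $\vartheta_j$ contributes $O(2^{k-j})$ in $C^2(S)$. Summing proves the lemma.
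\end{proof}

\begin{proof}[Proof of the Main Theorem]
Condition (b) says that $h_{K_k}+\sum_{0\le j<k}\Psi_j$ is nondecreasing in $k$. Statement II says the same of $h_{K_k}+(\Lambda_W-\Lambda_Z)(2^k;\cdot)$. Support functions can be added and multiplied by positive numbers. So Lemma \ref{Lid} and Remark \ref{Rsupp} show that II is equivalent to (b) for $\phi$.

I$\Rightarrow$III. The function $g(\zeta)=F_W(\zeta)F_W(-\zeta)$ has exponential type and vanishes on $W$. Apply I to it.

III$\Rightarrow$II. By \eqref{swap}, $E=fF_W/(gF_Z)$ is entire, and $\ln|E|\in\PSH(H)$ by \eqref{alg}. On $\RR^n$ we have $\ln|E|\le\phi$ off the zeros of $g$, and hence everywhere by continuity. So (a) holds, and Proposition \ref{key} gives (b).

II$\Rightarrow$I. Take $E$ from (c). By \eqref{vsym}, and since $F_W$ has no zeros in $\tub_b$, we have $-V(\zeta)\le-\phi(x)+C\ln(2+|x|)$ on $\tub_b$. Thus $F_ZE/F_W$ is bounded there. For small $c>0$ the entire function $f=c\,(g/F_W)F_ZE$ satisfies \eqref{swap} and $|f|\le|g|$ on $\tub_b$. It has exponential type by \eqref{alg}.
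\end{proof}

\subsection{Proof of Theorem \ref{T2}}
We arrange a small shortage of zeros of $g$ in a slowly rotating direction. For $t\ge4$ put
\[
e(t)=(\cos t^{1/4},\sin t^{1/4},0,\dots,0),\qquad Q_t(\zeta)=(2-t^{-1/2})\langle\zeta,\zeta\rangle-\langle\zeta,e(t)\rangle^2 .
\]
Then $1/2\le Q_t\le2$ on $S$. Let
\[
g(\zeta)=\prod_{l\ge55}\Bigl(1+\frac{Q_{\ln l}(\zeta)}{l^2}\Bigr),\qquad W=\Zero_g,\qquad Z=\sum_{l\ge55}\{\langle\zeta,\zeta\rangle=-l^2\}.
\]
Both $g$ and the analogous product for $Z$ have exponential type. If $Q_t(\zeta)=-l^2$, then $Q_t(y)=Q_t(x)+l^2$. Hence $W$, and likewise $Z$, is separated from $\RR^n$. The slices consist of the points $il/\sqrt{Q_{\ln l}(\xi)}$ and $il$ respectively. So for $55\le r<R$,
\[
(\ell_Z-\ell_W)(r,R;\xi)=\int_{\ln r}^{\ln R}\bigl(1-\sqrt{Q_t(\xi)}\bigr)\,dt+O(1).
\]
Substitute $t=\theta^4$, and let $\theta_\xi$ be a polar angle of $(\xi_1,\xi_2)$. Since $1-Q_t(\xi)\le\theta^{-2}-\sin^2(\theta-\theta_\xi)$, the integrand in $\theta$ is at most
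\[
4\theta-\tfrac43\theta^3\sin^2(\theta-\theta_\xi).
\]
On an interval of length $\pi$ this is positive only on a set of measure $O(1/\theta)$, so its positive part has bounded integral. Its integral over the whole interval is negative for large $\theta$. This proves \eqref{slice}.

Next let $\gamma(a)=3a/((1+a^2)(4+a^2))$, so that $\int_0^\infty\gamma=\ln2$. Then
\[
\Lambda_W(R,2R;\xi)=\frac1R\sum_l\gamma\biggl(\frac l{R\sqrt{Q_{\ln l}(\xi)}}\biggr).
\]
With $t=\ln R\ge4$ we have $|Q_{\ln l}(\xi)-Q_t(\xi)|\le Ct^{-3/4}|\ln(l/R)|$. Comparing the sums with integrals gives
\[
\Lambda_W(R,2R;\xi)=\sqrt{Q_t(\xi)}\,\ln2+O(t^{-3/4}),\qquad \Lambda_Z(R,2R;\xi)=\ln2+O(1/R).
\]
Take $R=2^j$ and $\xi^j=e(j\ln2)$, where $Q_t=1-t^{-1/2}$. If \eqref{crit} held, we would have
\[
h_{K_{j+1}}(\xi^j)\ge h_{K_j}(\xi^j)+cj^{-1/2}
\]
for some $c>0$ and all large $j$. The functions $h_{K_j}$ are uniformly Lipschitz and $|\xi^{j+1}-\xi^j|=O(j^{-3/4})$. Hence $h_{K_j}(\xi^j)\to+\infty$, which contradicts the boundedness of $(K_j)$. By Theorem \ref{T1}, problem \eqref{exact} has no solution.\qed

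\section{Arbitrary divisors and completeness}\label{Sarb}

\subsection{Restrictions of psh functions to $\RR^n$}
Facts of the following kind are familiar from the theory of limit sets (cf.\ \cite{HS}). We include a proof.

\begin{lemma}\label{Ltr}
Let $u,u_i\not\equiv-\infty$ be psh on $\CC^n$.
\begin{enumerate}[\rm(i)]
\item If $c$ is continuous and $u\le c$ almost everywhere on an open subset of $\RR^n$, then $u\le c$ everywhere on that subset.
\item If $u_i\to u$ in $L^1_{\rm loc}(\CC^n)$, then $u_i\to u$ in $L^1_{\rm loc}(\RR^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a polydisc with real centre and real part $I$. After subtracting a constant, we may assume that $u$ and all $u_i$ are negative on its closure. Let $\zeta$ be a point of the polydisc with no real coordinate. Poisson's inequality in a half-disc, applied in each variable, gives
\begin{equation}\label{Pois}
u(\zeta)\le\int_Iu(x')\,\mathsf p(\zeta,x')\,dx' ,
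\end{equation}
and the same for $u_i$. Here $\mathsf p>0$ is the product of the densities of harmonic measure on the diameters. Near an interior point of the diameter, each factor differs from the half-plane Poisson kernel by $O(|y_j|)$. So $\mathsf p$ is an approximate identity as $y\to0$.

In (i) we get $\limsup u(\zeta)\le c(x_0)$ as such points $\zeta$ tend to $x_0$. The submean inequality gives $u(x_0)\le c(x_0)$.

In (ii), integrating \eqref{Pois} in $\zeta$ shows that $u$ and the $u_i$ are bounded in $L^1$ on compact subsets of $I$. Let $0\le\alpha\in C_c(I)$. By \eqref{Pois},
\[
\int\alpha(x)u_i(x+z)\,dx\le\int\alpha u_i\,dx+o(1)
\]
uniformly in $i$, as $z\to0$ through points with no real coordinate. Average over $z$ in a small ball, let $i\to\infty$, and use the submean inequality for $u$. Shrinking the ball, we get $\int\alpha u\le\liminf\int\alpha u_i$. On the other hand, each $u_i$ lies below its mollification at a fixed radius. These mollifications converge locally uniformly to that of $u$, which decreases to $u$ as the radius tends to zero. Hence $(u_i-u)^+\to0$ in $L^1_{\rm loc}(I)$. The two facts together prove (ii).
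\end{proof}

\subsection{Proof of Theorem \ref{T4}}
II$\Rightarrow$I. Let $v=v_Z$ and fix $\varepsilon>0$. We claim that there is $\eta>0$ such that
\begin{equation}\label{claim}
(J_v^{k,m})^\eta\le(J_M^{k,m})^\varepsilon+\tfrac\varepsilon8(m-k)\quad\text{on $S$ whenever $m-k$ is large enough.}
\end{equation}
Otherwise there are $\eta_i\to0$, $m_i-k_i\to\infty$ and $\xi^i\to\xi$ in $S$ at which the inequality fails. The psh functions
\[
a_i=\frac{J_v^{k_i,m_i}}{m_i-k_i},\qquad b_i=\frac{J_M^{k_i,m_i}}{m_i-k_i}
\]
vanish at $0$ and are locally uniformly bounded above. After passing to a subsequence, they converge in $L^1_{\rm loc}(\CC^n)$ to psh functions $a,b\not\equiv-\infty$. For every fixed $\eta>0$,
\[
a^\eta(\xi)=\lim a_i^\eta(\xi^i)\ge\limsup a_i^{\eta_i}(\xi^i)\ge b^\varepsilon(\xi)+\varepsilon/8 .
\]
So $a(\xi)>b^\varepsilon(\xi)$. But II and Lemma \ref{LCar} show that $(a_i-b_i)^+\to0$ in $L^1$ on the real shell $1/2<|x|<2$. By Lemma \ref{Ltr}(ii), $a\le b\le b^\varepsilon$ almost everywhere on this shell. By Lemma \ref{Ltr}(i), $a\le b^\varepsilon$ everywhere on it. This contradiction proves \eqref{claim}.

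Let $\phi\in C^\infty(\RR^n)$ equal $M^\varepsilon-v^\eta+\varepsilon|x|$ for $|x|\ge1$. The averaging \eqref{aver} preserves linear functions. So the mean bounds of \S\,\ref{Scan} show that $\phi$ is a weight with drift $-H^Z$. The averaging also commutes with real dilations. Hence on $S$
\[
\sum_{k\le j<m}\Psi_j=2(J_M^{k,m})^\varepsilon-2(J_v^{k,m})^\eta+\frac{2\varepsilon\ln2}\pi(m-k)+O(1).
\]
By \eqref{claim} there is $N$ with $\sum_{k\le j<k+N}\Psi_j\ge0$ for all $k$. The functions
\[
q_k=\frac1N\sum_{l=0}^{N-1}\ \sum_{k\le j<k+l}\Psi_j
\]
are bounded in $C^2(S)$, and $q_{k+1}+\Psi_k-q_k=\frac1N\sum_{k\le j<k+N}\Psi_j\ge0$. By Remark \ref{Rsupp}, condition (b) holds. Take $E$ from (c). Since $v\le v^\eta$, a small multiple of $F_ZE$ solves \eqref{asym}.

\medskip
I$\Rightarrow$II. The divisor $Z$ has finite upper density, so $\ell_Z(2^k,2^m;\xi)\le C(m-k)$ by Lemma \ref{LCar}. It therefore suffices to prove II for dyadic radii, with a fixed set of directions of small measure omitted from the integral.

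Let $f$ solve \eqref{asym} with a small $\eta$ in place of $\varepsilon$. For almost every $\xi$ we have $f(\lambda\xi)\not\equiv0$. Divide by the leading monomial and apply Lemma \ref{LCar} in dimension one:
\begin{equation}\label{oneD}
\ell_Z(2^k,2^m;\xi)\le\frac1{2\pi}\int_{2^k}^{2^m}\frac{\ln|f(t\xi)f(-t\xi)|}{t^2}\,dt+C(\xi).
\end{equation}
Omitting a set of small measure, we may assume that $C(\xi)$ is bounded. Lemma \ref{LCar} for $M$ then gives
\[
(\ell_Z-\ell_M)^+(2^k,2^m;\xi)\le\frac1{2\pi}\int_{2^k\le|t|\le2^m}\frac{(M^\eta-M)(t\xi)}{t^2}\,dt+\eta(m-k)+C.
\]
It remains to show that, with $M_j=2^{-j}M(2^j\,\cdot)$,
\[
\sup_j\int_{1\le|x|\le2}(M_j^\eta-M_j)\,dx\to0\qquad(\eta\to0).
\]
The closure of $\{M_j\}$ is a compact set of psh functions in $L^1_{\rm loc}(\CC^n)$. On this set the integrals are continuous by Lemma \ref{Ltr}(ii), and they decrease to zero with $\eta$. Dini's theorem finishes the proof.\qed

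\subsection{Proof of Theorem \ref{T5}}
I$\Rightarrow$II. By the Hahn--Banach theorem, a nonzero functional on $\Hol(G)$ annihilates $\Exp^Z$. Its Laplace transform $f$ is nonzero because polynomials are dense in $\Hol(G)$. We have $f(Z)=0$ and $\ln|f|\le h_K+C$ for some compact convex $K\subset G$. So $Z$ has finite upper density, and \eqref{oneD} gives $2\pi D_Z\le\wid_K$ almost everywhere.

II$\Rightarrow$I. Translating $G$, we may assume $0\in G$. Put $M=h_K$. By Lemma \ref{LCar},
\[
\ell_M(r,R;\xi)=\frac{\wid_K(\xi)}{2\pi}\ln\frac Rr+O(1).
\]
Thus $\ell_Z-\ell_M\le\varepsilon\ln(R/r)+C(\xi,\varepsilon)$ for every $\varepsilon>0$ and almost every $\xi$. Omitting a small set of directions as above, we obtain statement II of Theorem \ref{T4}. Since $M$ is Lipschitz, for every $\varepsilon>0$ there is $f\not\equiv0$ of exponential type with $f(Z)=0$ and
\[
\ln|f(x)|\le h_K(x)+\varepsilon|x|+C\qquad(x\in\RR^n).
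\]

Let $\eta$ be small and $0<|y|\le\eta|x|$. Consider the half-disc $\{x+\lambda y/|y|:|\lambda|\le2\eta|x|,\ \Im\lambda\ge0\}$. On its diameter $\ln|f|\le h_K(x)+2\varepsilon|x|+C$, and on its arc this bound is exceeded by at most $C|x|$. The harmonic measure of the arc at $x+iy$ is $O(|y|/|x|)$. Hence
\[
\ln|f(\zeta)|\le h_K(\zeta)+2\varepsilon|\zeta|+C|y|+C .
\]
For $|y|>\eta|x|$ this estimate is trivial. So $\ln|f|\le h_{K'+Q}+C$, where $K'$ is the closed $2\varepsilon$-neighbourhood of $K$ and $Q$ is a cube in $i\RR^n$.

Choose $\varepsilon$ and $t>0$ so small that $K'\subset(1-t)G$. Since $G-G\supset i\RR^n$, the set $\frac tnG$ contains a translate of each edge of $Q$. By convexity $tG$ contains a translate $z_0+Q$, and so $z_0+K'+Q\subset G$. By the Ehrenpreis--Martineau theorem \cite[Theorem 4.5.3]{Ho}, an entire function bounded by $Ce^{h_L}$, with $L\subset G$ compact and convex, is the Laplace transform of a functional on $\Hol(G)$. Applied to $e^{\langle\zeta,z_0\rangle}f(\zeta)$, this gives a nonzero functional annihilating $\Exp^Z$.\qed

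\subsection{Concluding comments}
In the Main Theorem both $Z$ and $W$ are separated from $\RR^n$, and the other zeros of $g$ are kept in $f$. For $n=1$, the result of \cite{Kh22} can also make use of zeros of $g$ close to the line. For $n\ge2$ we achieve this only in the asymptotic form of Theorem \ref{T4}. The exact problem \eqref{exact} for a completely arbitrary $g$ is not settled here. We also do not determine the least type of $f$, and we do not treat sets of exponents of codimension greater than one.

\end{document}
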